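# Lattice paths and the parametrization of unipotent representations

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a split simple algebraic group over a finite field $F_q$, and let $c$ be a family of irreducible representations of its Weyl group. In [L84, §4] Lusztig attaches to $c$ a finite group $\mathcal G_c$, and identifies the set $\mathcal U_c$ of unipotent representations of $G(F_q)$ belonging to $c$ with $M(\mathcal G_c)$. For a finite group $\Gamma$, the elements of $M(\Gamma)$ are the pairs $(x,\rho)$, taken up to conjugacy, with $x\in\Gamma$ and $\rho$ an irreducible representation of the centralizer $Z_\Gamma(x)$. We extend the notation $(x,\rho)$ additively to reducible $\rho$.

Let $H\subset H'$ be subgroups of $\Gamma=\mathcal G_c$, with $H$ normal in $H'$. There is a linear map $\mathbf s_{H,H'}:\mathbf C[M(H'/H)]\to\mathbf C[M(\Gamma)]$ given by
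$$\mathbf s_{H,H'}(x,\sigma)=\sum_y\bigl(y,\operatorname{Ind}_{Z_{H'}(y)}^{Z_\Gamma(y)}\sigma\bigr).\tag{a}$$
Here $y$ runs over the elements of $H'$ with image $x$, up to $H'$-conjugacy, and $\sigma$ is pulled back to $Z_{H'}(y)$. This is the map of [L22, 0.5], with conjugate terms collected.

In [L22] Lusztig considers the set $\mathbf H_c$ formed by the trivial subgroup of $\mathcal G_c$ and the subgroups attached to left cells. He specifies a set $\breve{\mathbf H}_c$ of pairs $(H,H')$ as above and, for each pair, a set $Prim(H,H')\subset\mathbf N[M(H'/H)]$. These definitions are recalled in §3 and §4. Let $\Xi_c$ be the set of triples $\xi=(H,H',e)$ with $(H,H')\in\breve{\mathbf H}_c$ and $e\in Prim(H,H')$. We write $\mathbf s(\xi)=\mathbf s_{H,H'}(e)$.

We give a short proof of the following theorem, which collects the statements of [L22, 0.6, 0.7].

**Theorem 0.2** (Lusztig).

(a) *Exactly one bijection $\Theta:\Xi_c\to M(\mathcal G_c)$ has the property that $\Theta(\xi)$ occurs in $\mathbf s(\xi)$ for all $\xi$.*

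(b) *For a suitable partial order on $M(\mathcal G_c)$, each $\mathbf s(\xi)-\Theta(\xi)$ is an $\mathbf N$-linear combination of elements smaller than $\Theta(\xi)$. Hence the $\mathbf s(\xi)$ form a basis of $\mathbf C[M(\mathcal G_c)]$. So do the vectors obtained by keeping in each $\mathbf s(\xi)$ only the terms in the Harish-Chandra series of $\Theta(\xi)$.*

(c) *For fixed $(H,H')$, the representations $\Theta(H,H',e)$ lie in distinct Harish-Chandra series. Thus $\Theta(H,H',e)\mapsto(H,H')$ embeds the part of $\mathcal U_c$ in any one series into $\breve{\mathbf H}_c\subset\mathbf H_c\times\mathbf H_c$.*

It is enough to construct a bijection $\Theta$ satisfying (b) and (c). Indeed, if $\Theta'$ is as in (a), then the permutation $\Theta'\Theta^{-1}$ of the finite set $M(\mathcal G_c)$ takes each element to a smaller or equal one, so it is the identity.

**0.3.** In types $B$ and $C$, the proof in [L22] rests on the chain of inductions in [L20, §1], which extends [L19]. In type $D$ several of the corresponding steps are stated without proof. In exceptional types the proof rests on lists of the vectors $\mathbf s(\xi)$.

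The combinatorics of the classical types is recast in terms of two-element sets in [L23], and in a more symmetric form in [L23a]. In [L23a, 1.2(iv), 1.4] the number of intervals containing a given point is shown to be monotone for the partial order. In [L26] these numbers are read as Dyck words. These last two papers are the closest to our §1, but both take the bijection from earlier work. The paper [L26a] reports an error in [L20] for $S_5$ and constructs a basis from different primitive elements, again using lists. We keep the primitive elements of [L22].

In classical types we obtain $\Theta(\xi)$ as a maximum. Among the terms of $\mathbf s(\xi)$ we take those whose symbol has the largest defect, and among these the one whose lattice path encloses the largest area with a fixed horizontal line. Triangularity is then the triangle inequality, and $\Theta^{-1}$ is found by cancelling peaks. One proposition serves for types $B$, $C$ and $D$. In exceptional types, Young's rule leaves a single $9\times9$ block to be computed.

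The use of the defect comes from [L20, 1.11] and [L22, 7.1]. Cancelling peaks is the familiar matching of brackets [GK]. Triangularity for sign sequences that orient a cup diagram is known, with a different rule at the unmatched points, from [LS] and [BS].

**0.4.** We use definitions from [L20] and [L22], but none of their results. The external inputs are the standard description of families in classical types (3.1), two facts from the tables of unipotent representations (4.6), and Young's rule (4.4). In 2.6 we also recover the explicit bijections of [L22, Theorem 3.3]. The properties of the Fourier transform quoted in [L22, 0.1] are separate from Theorem 0.2 and are not treated here.

**0.5.** *Notation.* We write $\mathbf N=\{0,1,2,\dots\}$, and $[i,j]$ is the set of integers from $i$ to $j$. Congruences are modulo $2$ unless stated otherwise. A *word* is a finite sequence of signs $\pm1$, often written $\pm$.

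## Contents

1. The bijection $B\mapsto w_B$.
2. The subspaces $E_B(k)$.
3. Classical types.
4. Exceptional types.

## 1. The bijection $B\mapsto w_B$

**1.1.** Let $N\in\mathbf N$. A *diagram* on $[1,N]$ is a set $B$ of disjoint two-element subsets, called *cups*, such that $[i+1,j-1]$ is a union of cups whenever $\{i<j\}$ is a cup. The points lying in no cup are called *free*, and we denote them by $p_1<\dots<p_m$. The two ends of a cup have opposite parity, and $p_r\equiv r$.

A shortest cup of a nonempty diagram has the form $\{i,i+1\}$. Deleting $i,i+1$ and renumbering gives a bijection from the diagrams containing this cup to all diagrams on $[1,N-2]$.

Fix $a,b\in\mathbf N$. If $m=a+b+2l$ with $l\in\mathbf N$, let $F_{a,b}(B)$ be the set of words $w=(w_1,\dots,w_N)$ which have opposite letters at the two ends of each cup, and whose letters at the free points spell
$$+^a\,(+-)^l\,+^b.\tag{a}$$
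These words have sum $a+b$. We define the *path* and the *area* of any word $w$ by
$$h_w(t)=-a-\tfrac12+w_1+\dots+w_t\quad(t\in[0,N]),\qquad A_a(w)=\sum_{t=0}^N|h_w(t)|.$$

**Proposition 1.2.** (a) *The function $A_a$ attains its maximum on $F_{a,b}(B)$ at a single word $w_B$.*

(b) *The map $B\mapsto w_B$ is a bijection from the diagrams on $[1,N]$ with $m\in a+b+2\mathbf N$ to the words of length $N$ with sum $a+b$.*

We say that a pair $\{i<j\}$ *covers* $t$ if $i\le t<j$. Let $n(t)$ be the number of cups covering $t$. For $w\in F_{a,b}(B)$ we have
$$h_w(t)=g(t)+\sum_{\{i<j\}\in B\text{ covering }t}w_i,\qquad\text{where } g(t)=-a-\tfrac12+\sum_{p_r\le t}w_{p_r}.$$
The function $g$ does not depend on $w$, never vanishes, and is constant on $[i-1,j]$ for each cup $\{i<j\}$. Hence $|h_w(t)|\le|g(t)|+n(t)$, with equality for all $t$ if and only if
$$w_i=\operatorname{sign}g(i)\quad\text{for every cup }\{i<j\}.\tag{c}$$
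Exactly one word in $F_{a,b}(B)$ satisfies (c). This proves (a).

Call $t$ a *rise* of $w$ if $|h_w(t)|-|h_w(t-1)|=1$, and a *fall* if this difference is $-1$. In the remaining case the path moves between $-\frac12$ and $\frac12$, and we call $t$ a *crossing*. We say that $w$ has a *peak* at $i$ if $i$ is a rise and $i+1$ is a fall, that is, if
$$w_i=-w_{i+1}=\operatorname{sign}h_w(i-1).$$
In particular, a word with a peak at $i$ is determined by its other $N-2$ letters. We show:

(d) *The word $w_B$ has a peak at $i$ if and only if $\{i,i+1\}\in B$.*

Since $|h_{w_B}|=|g|+n$, the left ends of cups are rises and the right ends are falls. This gives one implication. By 1.1(a), the free points are, in order, some falls, some crossings and some rises. So at a peak the points $i,i+1$ are not both free. Thus $i$ is a left end or $i+1$ is a right end. A left end is followed by its partner or by another left end, and a right end is preceded by its partner or by another right end. Hence $\{i,i+1\}$ is a cup, and (d) follows.

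We prove (b) by induction on $N$. Let $w$ have sum $a+b$.

Suppose that $w$ has no peak. Then only a rise can follow a rise, and only a fall can precede a fall. So $w$ consists of falls, then crossings, then rises. Its path goes from $-a-\frac12$ to $b-\frac12$, and therefore visits $-\frac12$. This forces $w=+^a(+-)^l+^b=w_\emptyset$. By (d), no nonempty diagram gives $w$.

Suppose that $w$ has a peak at $i$. By (d) we need only consider diagrams $B$ containing $\{i,i+1\}$. Let $w',B'$ be obtained from $w,B$ by deleting $i,i+1$. The word $w_B$ has a peak at $i$, and by (c) deleting that peak leaves $w_{B'}$. Hence $w_B=w$ if and only if $w_{B'}=w'$. By induction, this holds for exactly one $B'$. The proposition follows.

**1.3.** Assume that $N\ge1$, and that either $b>0$ or $a=b=0$.

(a) *The last letter of $w_B$ is the sign of $b-\frac12$ if and only if $N$ is free.*

If $N$ is free, the last letter is read from 1.1(a). If $\{i,N\}$ is a cup, then $g(i)=g(N)=b-\frac12$, and by 1.2(c) the last letter has the opposite sign.

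## 2. The subspaces $E_B(k)$

**2.1.** Let $N\ge1$. Let $V$ be the $\mathbf F_2$-vector space of subsets of $[1,N]$ of even cardinality, with the alternating form $|X\cap Y|\bmod2$. With the basis $e_i=\{i,i+1\}$, it is the space $V_D$ of [L22] for $D=N-1$. For a diagram $B$, let $E_B$ be the span of its cups.

For each integer $k$ in the following table, we define two numbers $a,b$, and $|k|$ pairs of free points called *arcs*.

| case | $(a,b)$ | arcs, for $1\le r\le\lvert k\rvert$ |
|---|---|---|
| $N$ odd, $k\ge0$ | $(k,\ k+1)$ | $\{p_r,p_{m+1-r}\}$ |
| $N$ even, $k=0$ | $(0,0)$ | none |
| $N$ even, $k>0$ odd | $(k,\ k+2)$ | $\{p_r,p_{m-r}\}$ |
| $N$ even, $k<0$ odd | $(1-k,\ 1-k)$ | $\{p_{r+1},p_{m+1-r}\}$ |

Let $\mathcal A$ be the set of pairs $(B,k)$ with $m\ge a+b$. For such a pair, the cups and arcs are mutually disjoint. Let $E_B(k)$ be their span.

These are the subspaces of [L22] in different notation. The map $T_i$ of [L22, 1.1] is induced by the increasing bijection $[1,N-2]\to[1,N]-\{i,i+1\}$. So the operation $E\mapsto T_i(E)\oplus\mathbf F_2e_i$, which generates the collection $\mathcal F(V_D)$ from zero subspaces, is the insertion of a cup $\{i,i+1\}$. Hence $\mathcal F(V_D)$ consists of the $E_B$. The intervals $I_r$ of [L22, 2.2] are the $[p_r,p_{r+1}-1]$, so that $e_{I_r}=\{p_r,p_{r+1}\}$. Thus $E_B(k)$ is the subspace $E(k)$ of [L22, 2.6].

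**2.2.** For $X\in V$ let $w(X)$ be the word obtained from $(+,-,+,-,\dots)$ by changing the letters in the positions belonging to $X$. Let $d(X)$ be its sum.

The map $X\mapsto w(X)$ is a bijection from $V$ to the words with sum $1\bmod4$ if $N$ is odd, and to the words with sum $0\bmod4$ if $N$ is even. As $k$ varies, the number
$$d_k=(-1)^a(a+b)$$
runs exactly once through this residue class.

**2.3.** Let $(B,k)\in\mathcal A$. We show:

(a) *Each $X\in E_B(k)$ satisfies $d(X)=d_k$ or $|d(X)|<|d_k|$. The map $X\mapsto(-1)^aw(X)$ identifies those with $d(X)=d_k$ with $F_{a,b}(B)$.*

The ends of a cup have opposite parity, and the ends of an arc have the same parity. So the words $(-1)^aw(X)$ with $X\in E_B(k)$ are exactly the words with opposite letters on each cup, equal letters on each arc, and the letter $(-1)^{a+r-1}$ at each $p_r$ not on an arc.

If all arcs carry $+$, then in each line of the table the free points spell 1.1(a). This gives the set $F_{a,b}(B)$. If $j\ge1$ arcs carry $-$, the sum is $a+b-4j$. Its absolute value is less than $a+b$, since $2j\le2|k|<a+b$. This proves (a).

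Define $X_{B,k}\in E_B(k)$ by $w(X_{B,k})=(-1)^aw_B$. For any $X\in V$ set $A(X)=A_a((-1)^aw(X))$, where $a$ belongs to the unique $k$ with $d_k=d(X)$. Combining 1.2, 2.2 and (a), we obtain the following result.

**Proposition 2.4.** *The map $(B,k)\mapsto X_{B,k}$ is a bijection $\mathcal A\to V$. The element $X_{B,k}$ is the only point of $E_B(k)$ at which $(|d|,A)$ is lexicographically largest.*

**2.5.** If $N$ is odd, set $\bar V=V$ and $\mathcal A'=\mathcal A$.

If $N$ is even, the radical of $V$ is spanned by $\eta=[1,N]$, and we set $\bar V=V/\mathbf F_2\eta$. In this case we fix $\kappa=\pm1$, and let $\mathcal A'$ consist of the $(B,k)\in\mathcal A$ such that either $N$ is free and $k\ge0$, or $N$ is not free and $\kappa k>0$. The definitions in [L22, 2.9, 3.8] have $\kappa=1$, while the tables [L22, 4.11, 4.12] have $\kappa=-1$, so we treat both.

A bar will denote the image in $\bar V$. We show:

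(a) *The map $(B,k)\mapsto\bar X_{B,k}$ is a bijection $\mathcal A'\to\bar V$. There is a partial order on $\bar V$ such that $\bar X_{B,k}$ is the greatest element of $\bar E_B(k)$ for every $(B,k)\in\mathcal A'$.*

For $N$ odd this is 2.4. Let $N$ be even. Since $w(X+\eta)=-w(X)$, the numbers $|d(X)|$ and $\tau(X)=-w(X)_N\,d(X)$ depend only on $\bar X$.

By 1.3(a), the point $N$ is free in $B$ exactly when $\tau(X_{B,k})<0$ (for $k\ne0$), or exactly when $N\notin X_{B,k}$ (for $k=0$). Moreover $k$ and $d_k$ have opposite signs. So the bijection 2.4 takes $\mathcal A'$ onto the set $R$ of all $X$ satisfying one of the conditions
$$d(X)=0,\ N\notin X;\qquad \tau(X)<0,\ d(X)<0;\qquad \tau(X)>0,\ \kappa\,d(X)<0.$$
For every $X$, exactly one of $X$ and $X+\eta$ lies in $R$. This proves the first assertion.

We order $\bar V$ by comparing the values of $(|d|,\tau,A)$ on representatives in $R$ lexicographically. Let $(B,k)\in\mathcal A'$, let $Y=X_{B,k}$, and let $X\in E_B(k)-\{Y\}$. We must show that $\bar X<\bar Y$. By 2.3(a) we may assume that $d(X)=d(Y)$.

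If $w(X)$ and $w(Y)$ have the same last letter, then $X\in R$, $\tau(X)=\tau(Y)$ and $A(X)<A(Y)$. Otherwise $N$ is not free, because the words of $F_{a,b}(B)$ agree at the free points. Then $k\ne0$ and $\tau(X)<0<\tau(Y)$. This proves (a).

**2.6.** This subsection is not needed for Theorem 0.2. We compute the coordinates of $X=X_{B,k}$. Put $h=h_{w_B}$, $\nu_t=|h(t)|-\frac12$ and $T(\nu)=\nu(\nu+1)/2$. We show:
$$X=\sum_{t=1}^{N-1}\bigl(T(\nu_t)+T(\nu_0)\bigr)e_t.\tag{a}$$
We have $T(\nu_t)=(h(t)^2-\frac14)/2$. So if $u$ is the $t$-th letter of $w_B$, then
$$T(\nu_t)-T(\nu_{t-1})=u\bigl(h(t-1)+u/2\bigr)\equiv a+t-1+(u-1)/2.$$
This is odd exactly when $u=(-1)^{a+t}$, that is, when $t\in X$. The coefficient of $e_t$ in $X$ is $|X\cap[1,t]|\bmod2$, so (a) follows.

Let $n_t$ be the number of cups covering $t$ plus the number of arcs not covering $t$. From $|h|=|g|+n$ we get $\nu_t=n_t$, with one exception. If $N$ is even, then $\nu_t=n_t+1$ when $k>0$ and $t\ge p_m$, and also when $k<0$ and $t<p_1$.

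The set $\mathbf S_D$ of [L22, 1.2] is generated by inserting cups into the systems of arcs of empty diagrams, so it is identified with $\mathcal A$. For $N$ odd or $k=0$, formula (a) is the definition of $\epsilon_D$ in [L22, 3.2].

In the other cases, let $\{i<j\}$ be the outermost arc. That definition adds $1$ to $n_t$ at the points $t\ge1$ in $(i-1-2\mathbf N)\cup(j+2\mathbf N)$. For $t$ not covered by this arc we have $n_t\equiv1+t+|\{r:p_r\le t\}|$. Hence the two rules differ only where $n_t$ is odd, and there $T(n_t+1)\equiv T(n_t)$. Thus 2.4 and 2.5(a) contain the two parts of [L22, Theorem 3.3].

For example, take $N=7$, $B=\{\{3,6\},\{4,5\}\}$ and $k=1$. Then $w_B=(+,+,+,+,-,-,+)$ and $X_{B,k}=\{1,3,6,7\}=e_1+e_2+e_6$, as in [L22, 4.4].

## 3. Classical types

**3.1.** In type $A$, and for the degenerate symbols of type $D$, both $\Xi_c$ and $M(\mathcal G_c)$ have one element and there is nothing to prove. For the other families of classical type we recall the description in [L77] and [L84, 4.5, 4.6].

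Number from $1$ to $N$, in increasing order, the entries that occur only once in the special symbol of $c$. They lie alternately in its two rows. The integer $N$ is odd in types $B,C$ and even in type $D$. Then $\mathcal U_c=\bar V$, where $\bar X$ corresponds to the symbol obtained by moving the entries numbered by $X$ to the opposite row. This symbol has defect $|d(X)|$. Two unipotent representations lie in the same Harish-Chandra series exactly when their symbols have the same defect.

For $\delta\in\{0,1\}$ let $V^\delta$ be the span of the $e_i$ with $i\equiv\delta$. Then $\bar V=\bar V^0\oplus\bar V^1$, and the two summands are isotropic and dual to each other. We have $\mathcal G_c=\bar V^\delta$ for some $\delta$, with $\delta=1$ in type $D$. The duality gives the identification $M(\mathcal G_c)=\bar V$.

For a diagram $B$, let $H_B$ and $H'_B$ be the images in $\mathcal G_c$ of $E_B\cap V^\delta$ and $E_B^\perp\cap V^\delta$. By definition, $\breve{\mathbf H}_c$ is the set of all pairs $(H_B,H'_B)$. The subgroups attached to left cells in [L87], which form $\mathbf H_c$, are the $H_C$ for diagrams $C$ with at most two free points. In [L22, 1.6] the same list is generated by inserting one cup at a time.

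**3.2.** The space $E_B$ is spanned by the segments $[i,j]$ with $\{i<j\}\in B$. The space $E_B^\perp$ is the sum of $E_B$ and the space of even sets of free points. So it is spanned by the same segments together with the $[p_r,p_{r+1}]$.

Each of these segments has even cardinality, and so has the form $e_i+e_{i+2}+\dots+e_{j-1}$. It lies in $V^0$ or $V^1$ according to the parity of its left end. Hence both $E_B$ and $E_B^\perp$ are the sums of their intersections with $V^0$ and $V^1$.

Add to $B$ the cups $\{p_r,p_{r+1}\}$ for all $r\equiv\delta$. The result is a diagram $C$ with at most two free points and with $H_C=H'_B$. Using all $r\not\equiv\delta$ instead gives such a diagram with $H_C=H_B$. Hence $\breve{\mathbf H}_c\subset\mathbf H_c\times\mathbf H_c$.

Write $\operatorname{Ann}$ for the annihilator in the character group $\bar V^{1-\delta}$. The decompositions above give
$$\bar E_B=H_B\oplus\operatorname{Ann}(H'_B),\qquad\bar E_B^\perp=H'_B\oplus\operatorname{Ann}(H_B).$$
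So $\bar E_B$ and $(H_B,H'_B)$ determine each other, and $M(H'_B/H_B)=\bar E_B^\perp/\bar E_B$. For abelian groups, 0.1(a) is the sum over all lifts of $x$ and all extensions of $\sigma$. Therefore:

(a) *The map $\mathbf s_{H_B,H'_B}$ takes each coset in $\bar E_B^\perp/\bar E_B$ to the formal sum of its elements.*

**3.3.** Let $\mathcal B'$ be the set of diagrams occurring in $\mathcal A'$. For $N$ odd it contains all diagrams. For $N$ even it consists of those in which $N$ is free or $m\ge4$. We show:

(a) *Each element of $\breve{\mathbf H}_c$ equals $(H_B,H'_B)$ for exactly one $B\in\mathcal B'$.*

If $N$ is odd, the cups of $B$ are recovered as the minimal nonempty sets in $E_B$.

Let $N$ be even. To give $\bar E_B$ is to give the minimal nonempty sets in $E_B+\mathbf F_2\eta$. These form the partition of $[1,N]$ into the cups and the set of free points. If $m\ge4$, this partition determines $B$. If $m\le2$, its blocks form a diagram without free points. Exactly one diagram with this partition has $N$ free, namely the one obtained by omitting the block containing $N$. This proves (a).

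**3.4.** Let $B\in\mathcal B'$. By definition [L22, 3.7, 3.8], the set $Prim(H_B,H'_B)$ consists of the characteristic functions of the subspaces $\bar E_B(k)/\bar E_B$ with $(B,k)\in\mathcal A'$. Thus $\Xi_c=\mathcal A'$ by 3.3(a), and $\mathbf s(B,k)$ is the characteristic function of $\bar E_B(k)$ by 3.2(a).

By 2.5(a), the map $\Theta(B,k)=\bar X_{B,k}$ is a bijection satisfying 0.2(b). The defect of $\Theta(B,k)$ is $|d_k|$. For fixed $B$, the nonzero values of $k$ all have the same sign, so these defects are distinct. This gives 0.2(c), and completes the proof in classical types.

## 4. Exceptional types

**4.1.** Now $\mathcal G_c=S_n$ with $n\le5$. We write $g_l$ for an $l$-cycle ($2\le l\le5$), $g_6$ for an element of order $6$, and $g'_2=(12)(34)$. A character of $\langle g_l\rangle$ is denoted by its value at $g_l$. For $n\ge4$ let
$$H_{22}=\langle(12),(34)\rangle\subset H_8=Z_{S_n}(g'_2).$$

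We restate the definitions of [L22, 5.2–5.8]. The set $\mathbf H_c$ consists of one Young subgroup for each partition of $n$, together with $H_8$ if $n\ge4$. The pairs $(H,H')\in\breve{\mathbf H}_c\subset\mathbf H_c\times\mathbf H_c$ are of two kinds.

(i) $H'$ is one of these Young subgroups, and $H$ is the product of some of its factors. When $H'=H_{22}$, only one of the two choices of $H$ of order $2$ is taken.

(ii) $H'=H_8$, and $H$ is $H_{22}$ or $H_8$.

In each case $H'/H$ is a product of symmetric groups $S_l$ with $l\ge2$. The elements of $Prim(H,H')$ are the tensor products in which each factor $S_l$ contributes either $(1,1)$ or an element $\Lambda_z$, where $z$ is a primitive $l$-th root of $1$. For $S_2\times S_2$, only one of the two mixed products is taken. The empty product is $(1,1)$.

The elements $\Lambda_z\in\mathbf N[M(S_l)]$ are defined in [L20, §3]. For $l=2$ and $l=4$ they are
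$$\Lambda_{-1}=(g_2,-1)+(1,1),\qquad\Lambda_{\pm i}=(g_4,\pm i)+(g_4,-1)+(g_3,1)+(1,\lambda^2)+(1,1),$$
where $\lambda^2$ is the exterior square of the reflection representation. For $l=3$ and $l=5$ we need only know that $\Lambda_z$ is $(g_l,z)$ plus terms whose first component is not an $l$-cycle.

**4.2.** Let $\xi=(H,H',e)$ be of kind (i). By 0.1(a), $\mathbf s(\xi)$ is the image under $\mathbf s_{1,H'}$ of a tensor product over the factors $S_l$ of $H'$. A nontrivial factor contained in $H$ contributes $\sum_y(y,1)$, summed over its conjugacy classes; we *mark* it with $1$. A factor contributing $\Lambda_z$ is marked with $z$. The other factors contribute $(1,1)$ and are unmarked.

In this way, the triples of kind (i) correspond bijectively to the partitions of $n$ in which some parts $l\ge2$ are marked, each with $1$ or with a primitive $l$-th root of $1$.

Choose a cycle of full length in each marked factor. Let $x$ be the product of these cycles, $C$ the group they generate, and $\chi$ the character of $C$ given by the marks. Let $\nu$ be the partition formed by the unmarked parts. Then $Z_{H'}(x)=C\times S_\nu$, and expanding the tensor product gives:

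(a) *The vector $\mathbf s(\xi)$ is the sum of $\bigl(x,\operatorname{Ind}_{C\times S_\nu}^{Z_{S_n}(x)}(\chi\boxtimes1)\bigr)$, of terms whose first component has more cycles than $x$, and, if a mark is $\pm i$, of $(g_4,-1)$.*

Here fixed points are counted as cycles.

**4.3.** Divide $M(S_n)$ into blocks according to the first component, in the order
$$\{1\}<\{g_2\}<\{g_3\}<\{g'_2,g_4\}<\{g_6\}<\{g_5\}.$$
Some blocks are empty if $n<5$. The number of cycles never increases along this list.

Assign a triple of kind (i) to the block of its element $x$, and the three triples of kind (ii) to the fourth block. Then $\mathbf s(\xi)$ involves only the block of $\xi$ and earlier blocks. For kind (i) this follows from 4.2(a). For kind (ii) it holds because $H_8$ meets only the classes of $1,g_2,g'_2,g_4$.

So to construct $\Theta$ satisfying 0.2(b), we may treat each block separately and ignore the terms in earlier blocks.

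**4.4.** Consider a block $\{x\}$ other than the fourth. The nontrivial cycles of $x$ have distinct prime lengths. Hence $Z_{S_n}(x)=C\times S_f$, where $f$ is the number of fixed points, and every character of $C$ comes from a unique system of marks.

The triples in the block are therefore indexed by all pairs $(\chi,\nu)$, with $\chi$ a character of $C$ and $\nu$ a partition of $f$. So are the elements $(x,\chi\boxtimes[\nu])$ of the block, where $[\nu]$ is the irreducible representation of $S_f$ labelled by $\nu$. We let $\Theta$ match them.

By 4.2(a), the part of $\mathbf s(\xi)$ in the block is $(x,\chi\boxtimes\operatorname{Ind}_{S_\nu}^{S_f}1)$. Young's rule [M, I.6, I.7] says that $\operatorname{Ind}_{S_\nu}^{S_f}1$ contains $[\nu]$ once, and that its other constituents are labelled by partitions strictly dominating $\nu$. This is the required triangularity.

**4.5.** Consider the fourth block. Take $g_4=(1324)\in H_8$, and let $K$ be the group of even permutations in $H_8$. The irreducible representations of $H_8$ are $1$, the characters $\epsilon,\epsilon',\epsilon''$ with respective kernels $\langle g_4\rangle,K,H_{22}$, and a representation $r$ of dimension $2$. The centre acts nontrivially only in $r$. Hence the characters $1$, $\mathrm{sgn}\boxtimes1$, $\mathrm{sgn}\boxtimes\mathrm{sgn}$ of $H_{22}$ induce to $1+\epsilon''$, $r$, $\epsilon+\epsilon'$ respectively.

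The classes of $H_8$ contributing to this block are those of $g'_2$, $g_4$ and $y=(13)(24)$. Only the first lies in $H_{22}$. We have $Z_{H_8}(y)=K$, and $K$ is preserved when $y$ is conjugated to $g'_2$ in $S_4$. So for a character $\sigma$ of $K$, the term $(y,\operatorname{Ind}_K^{Z_{S_n}(y)}\sigma)$ equals $(g'_2,1+\epsilon')$ if $\sigma=1$, and equals $(g'_2,r)$ if $\sigma(y)=-1$.

Formula 0.1(a) now gives the following for the nine triples in the block.

| $\xi$ | part of $\mathbf s(\xi)$ in the block |
|---|---|
| $(H_{22},H_8,(1,1))$ | $(g'_2,1)$ |
| $(S_4,S_4,(1,1))$ | $(g_4,1)+(g'_2,1)$ |
| $(H_8,H_8,(1,1))$ | $(g'_2,\epsilon')+(g_4,1)+2(g'_2,1)$ |
| $(H_{22},H_{22},(1,1))$ | $(g'_2,\epsilon'')+(g'_2,1)$ |
| $(1,H_{22},\Lambda_{-1}\boxtimes\Lambda_{-1})$ | $(g'_2,\epsilon)+(g'_2,\epsilon')$ |
| $(S_2,H_{22},\Lambda_{-1})$ | $(g'_2,r)$ |
| $(H_{22},H_8,\Lambda_{-1})$ | $(g_4,-1)+(g'_2,r)+(g'_2,1)$ |
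| $(1,S_4,\Lambda_{\pm i})$ | $(g_4,\pm i)+(g_4,-1)$ |

Let $\Theta(\xi)$ be the first term in its row. These terms run once through the nine elements of the block, and every other term is the first term of an earlier row. This completes the proof of 0.2(b).

**4.6.** For $(x,\rho)\in M(S_n)$, let $\omega(x,\rho)$ be the scalar by which $x$ acts in $\rho$. We use two facts from the classification of unipotent representations [L84, §4 and Appendix].

(a) *Two elements of $\mathcal U_c$ in the same Harish-Chandra series have the same value of $\omega$.*

(b) *For $n=4,5$, the representation $(g'_2,\epsilon)$ is cuspidal.*

For $e\in Prim(H,H')$, let $z(e)$ be the product of the subscripts of the factors $\Lambda_z$ of $e$. Then $\omega(\Theta(H,H',e))=z(e)$. For kind (i), this holds because $x$ acts in the induced representation of 4.2(a) by $\chi(x)=z(e)$. For kind (ii), it is seen in the table.

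For fixed $(H,H')$, the number $z(e)$ determines $e$, with one exception. For the pair $(1,H_{22})$, both $(1,1)$ and $\Lambda_{-1}\boxtimes\Lambda_{-1}$ give $z(e)=1$. The second corresponds to $(g'_2,\epsilon)$, which by (b) is alone in its series. Together with (a), this proves 0.2(c) and completes the proof of Theorem 0.2.
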